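\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Prop}
\newtheorem{thm}[lem]{Theorem}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Trm}{\mathsf{Trm}}
\newcommand{\Vr}{\mathsf{Vr}}
\newcommand{\Ap}{\mathsf{Ap}}
\newcommand{\Lm}{\mathsf{Lm}}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\im}{\mathsf{im}}
\newcommand{\fr}{\mathrel{\#}}
\newcommand{\sw}{{\wedge}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\pf}{\noindent\emph{Proof. }}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Optimal Equational Characterizations and\\
Complete Recursion for Syntax with Bindings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Popescu characterized $\lambda$-terms modulo alpha-equivalence as the initial
model of nine equation schemes in the constructors and renaming, and obtained a
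recursor from this. I show that three schemes suffice and that three are
necessary. I then give an equational recursor that is \emph{complete}: its
hypotheses can be met exactly when the recursive clauses have a solution. It is
strictly more expressive than the existing nominal recursors. Finally, I
determine which renaming operators allow terms to be characterized by finitely
many schemes. Initiality is achievable precisely when some operator is not
injective, which confirms Popescu's suspicion that swapping does not suffice.
All the identities of terms can be axiomatized precisely when the operators
include an odd permutation and a map whose image omits exactly one variable.
So renaming alone is not enough for this, but renaming with swapping is.
\end{abstract}

\section{Introduction}

A recursive definition on syntax with bindings comes with a proof obligation.
Terms are identified up to the names of their bound variables, so one term can
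match the clause for abstraction in many ways, and the results must agree.
\emph{Nameful}, or \emph{nominal}, recursors
\cite{GP99,Pitts06,Norrish04,PG11,GheriP20} meet this obligation by asking for
extra structure on the target domain, usually an imitation of swapping or
substitution together with a notion of freshness.

Popescu \cite{Pop22} found a recursor of a particularly simple logical form. It
needs one extra operator, renaming, subject to nine schemes of unconditional
equations, and terms are the initial model of these equations. He suggested,
without proof, that swapping admits no such characterization. His later
comparison of nine nominal recursors \cite{Pop24} found two at the top of the
expressiveness hierarchy. Both rely on a freshness predicate and conditional
axioms.

In this paper, I determine how far the equational approach can be taken. First,
Popescu's theorem holds with \emph{three} schemes, one per constructor, each a
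consequence of his (Theorem~\ref{thm-three}). None of his four laws for renaming
itself is needed. The number three is optimal (Prop.~\ref{prop-opt}).

Second, if one asks only for a function that satisfies the recursive clauses,
there are equational hypotheses that are \emph{necessary and sufficient}
(Theorem~\ref{thm-complete}). They use two unary operators on the given target
domain and support Barendregt's variable convention. The resulting recursor is
strictly more expressive than all nine in \cite{Pop24}, and no recursor can solve
more systems of iterative clauses.

Third, I classify all families of renaming operators according to two questions
(Theorem~\ref{thm-class}). Are terms the initial model of finitely many schemes?
And, more demandingly, can finitely many schemes prove every identity that holds
for terms? For the standard operators, the answers are as follows.
\begin{center}
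\begin{tabular}{l|c|c}
Operators besides the constructors\ \ & \ initiality\ \ & \ all identities\\\hline
swapping & no & no\\
renaming & yes & no\\
renaming and swapping & yes & yes
\end{tabular}
\end{center}

Section~\ref{sec-bg} recalls terms and Popescu's theorem.
Sections~\ref{sec-three} and~\ref{sec-complete} present the two recursors.
Section~\ref{sec-class} proves the classification, and Section~\ref{sec-rel}
discusses related work.

\section{Background}\label{sec-bg}

This section fixes notation for terms (\S\ref{ss-terms}), says what it means to
solve recursive clauses (\S\ref{ss-sol}), and states the result to be improved
(\S\ref{ss-rensets}).

\subsection{Terms with bindings}\label{ss-terms}

Fix a countably infinite set $\Var$ of variables. \emph{Pre-terms} are freely
generated by $p::=\Vr\;x\mid\Ap\;p_1\;p_2\mid\Lm\;x\;p$. \emph{Terms} are their
classes under alpha-equivalence $\equiv$, and form the set $\Trm$. I write
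$\FV\,t$ for the set of free variables of $t$, and $x\fr t$ for $x\notin\FV\,t$.
For $\sigma:\Var\to\Var$, the term $t[\sigma]$ results from applying $\sigma$ to
the free variables, avoiding capture. \emph{Renaming} $t[y/x]$ and
\emph{swapping} $t[x\sw y]$ are the cases where $\sigma$ sends $x$ to $y$, or
exchanges them, and fixes all other variables. On pre-terms, $p\{y/x\}$ is the
literal replacement of $x$ by $y$.

I use the following standard facts without comment. Size is invariant under
$\equiv$ and renaming. Every term has a representative whose binders avoid a
given finite set. If $y\notin\{x,x'\}$ is fresh for $s$ and $s'$, then
$\Lm\;x\;s=\Lm\;x'\,s'$ iff $s[y/x]=s'[y/x']$. Finally,
$\FV(t[\sigma])=\sigma(\FV\,t)$, and $t[\sigma]=t[\tau]$ iff $\sigma$ and $\tau$
agree on $\FV\,t$.

\subsection{Recursive clauses and their solutions}\label{ss-sol}

A \emph{constructor algebra} is a set $A$ with operations $\Vr:\Var\to A$,
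$\Ap:A\to A\to A$ and $\Lm:\Var\to A\to A$. Fix a finite set $X\subseteq\Var$,
the variables that binders are to avoid under Barendregt's convention. A
\emph{solution} in $A$ is a function $f:\Trm\to A$ such that
\begin{gather*}
f(\Vr\;x)=\Vr\;x,\qquad f(\Ap\;t_1\;t_2)=\Ap\,(f\,t_1)\,(f\,t_2),\\
f(\Lm\;x\;t)=\Lm\;x\,(f\,t)\quad\text{if }x\notin X.
\end{gather*}
Let $\ev p\in A$ be the value of the pre-term $p$, and call $p$ \emph{clean} if
it has no binder in $X$. A solution exists iff alpha-equivalent clean pre-terms
have equal values. It is then unique, since it sends the class of a clean $p$ to
$\ev p$. The following criterion is folklore.

\begin{lem}\label{lem-alpha}\rm
Suppose that $\ev{\Lm\;x\;p}=\ev{\Lm\;y\;p\{y/x\}}$ whenever $x,y\notin X$ are
distinct, $p$ is clean, $y$ does not occur in $p$, and $x$ is not a binder of
$p$. Then $A$ has a solution.
\end{lem}
\pf We show by induction on size that alpha-equivalent clean pre-terms have equal
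values. The only case of interest is $\Lm\;x\;p\equiv\Lm\;x'\,p'$. Take
$y\notin X\cup\{x,x'\}$ not occurring in $p,p'$, and clean $q\equiv p$ and
$q'\equiv p'$ whose binders avoid $x,x',y$. Then $q\{y/x\}\equiv q'\{y/x'\}$. The
induction hypothesis and the assumption give
\[
\ev{\Lm\;x\;p}=\ev{\Lm\;x\;q}=\ev{\Lm\;y\;q\{y/x\}}=\ev{\Lm\;y\;q'\{y/x'\}},
\]
and the last value equals $\ev{\Lm\;x'\,p'}$ in the same way.\qed

\subsection{Background on rensets}\label{ss-rensets}

A \emph{renset} \cite{Pop22} is a set with operators $\_[y/x]$ that satisfy four
laws of renaming, called Identity, Idempotence, Chaining and Commutativity. A
\emph{constructor-enriched (CE) renset} is also a constructor algebra, and
satisfies:
\begin{itemize}
\item[](S1)\ \ $(\Vr\;x)[y/z]=\Vr\,(x[y/z])$
\item[](S2)\ \ $(\Ap\;a\;b)[y/z]=\Ap\,(a[y/z])\,(b[y/z])$
\item[](S3)\ \ $(\Lm\;x\;a)[y/z]=\Lm\;x\,(a[y/z])$ \ if $x\notin\{y,z\}$
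\item[](S4)\ \ $(\Lm\;x\;a)[y/x]=\Lm\;x\;a$
\item[](S5)\ \ $\Lm\;x\,(a[z/y])=\Lm\;y\,(a[z/y][y/x])$ \ if $z\neq y$
\end{itemize}
The main theorem of \cite{Pop22} says that $\Trm$ is the initial CE renset. Its
Barendregt version requires (S1)--(S5) only for renamings and binders outside
$X$, and yields a solution that commutes with those renamings.

\section{Recursion Without Rensets}\label{sec-three}

The textbook way to push a renaming under a binder is to first replace the binder
by a fresh variable $u$. An equation cannot assume that $u$ is fresh, but it can
use an argument of the form $a[x/u]$, as (S5) does. This one rule turns out to be
all that is needed for abstractions.

\begin{thm}\label{thm-three}\rm
Let $A$ be a constructor algebra with arbitrary operators $\_[y/z]:A\to A$.
Suppose that for all $a,b\in A$ and $y,z\notin X$:
\begin{itemize}
\item[](R1)\ \ $(\Vr\;x)[y/z]=\Vr\,(x[y/z])$
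\item[](R2)\ \ $(\Ap\;a\;b)[y/z]=\Ap\,(a[y/z])\,(b[y/z])$
\item[](R3)\ \ $(\Lm\;x\,(a[x/u]))[y/z]=\Lm\;u\,(a[x/u][u/x][y/z])$\\
\phantom{(R3)\ \ }if $x,u\notin X$ and $u\notin\{x,y,z\}$.
\end{itemize}
Then $A$ has a unique solution $f$, and $f(t[y/z])=(f\,t)[y/z]$ for all
$y,z\notin X$. In particular, taking $X=\emptyset$, $\Trm$ is the initial model
of (R1)--(R3).
\end{thm}
\pf We prove two statements together by induction on $n$. First, alpha-equivalent
clean pre-terms of size at most $n$ have equal values, so that $f$ is defined and
satisfies its clauses on terms of size at most $n$. Second, on these terms $f$
commutes with $[y/z]$ for $y,z\notin X$. Variables and applications are handled
by (R1), (R2) and the induction hypothesis.

For abstractions, let $t$ have size less than $n$, and let $x,u,y,z\notin X$ with
$u\notin\{x,y,z\}$ and $u\fr t$. Then $f\,t=f(t[x/u])=(f\,t)[x/u]$. So (R3) with
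$a=f\,t$, followed by the induction hypothesis, gives
\begin{equation}\label{eq-key}
(\Lm\;x\,(f\,t))[y/z]=\Lm\;u\,\bigl(f(t[u/x][y/z])\bigr).
\end{equation}

For the first statement, suppose $\Lm\;u\;s=\Lm\;u'\,s'$ with $u,u'\notin X$ and
$s,s'$ of size less than $n$. Choose $x\notin X\cup\{u,u'\}$ fresh for $s,s'$, and
put $t=s[x/u]=s'[x/u']$. Both $u$ and $u'$ are fresh for $t$, with $t[u/x]=s$ and
$t[u'/x]=s'$. Two uses of \eqref{eq-key} with $y=z=x$ give
\[
\Lm\;u\,(f\,s)=(\Lm\;x\,(f\,t))[x/x]=\Lm\;u'\,(f\,s').
\]
For the second statement, write the abstraction as $\Lm\;x\;t$ with $x\notin X$,
and choose $u$ as in \eqref{eq-key}. Since
$(\Lm\;x\;t)[y/z]=\Lm\;u\,(t[u/x][y/z])$, equation \eqref{eq-key} is the required
commutation.

Lastly, (R3) follows by applying (S5) and then (S3), so $\Trm$ is a model.\qed

\medskip
The last line of the proof also shows that Theorem~\ref{thm-three} implies both
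versions of Popescu's theorem. Its hypotheses are strictly weaker.

\head{Example.} Let $J$ be any set with arbitrary operators $\_[y/z]:J\to J$, and
let $A=\Trm\uplus\{\bot\}\uplus J$. Put $\bot[y/z]=\bot$, and let $\Ap$ and $\Lm$
return $\bot$ when some argument in $A$ is not a term. Then (R1)--(R3) hold. So
they imply none of the four renset laws.

\section{A Complete Recursor}\label{sec-complete}

The usual recursors make $f$ commute with some operator. This forces the kernel
of $f$ to be closed under that operator, which the recursive clauses themselves
do not require. To remove this restriction, I let renaming on $A$ be correct only
up to a round trip $[x/y][y/x]$. I also use operators $\nu_y$, whose images stand
for the elements for which $y$ is fresh.

For distinct $x,y\notin X$, an \emph{$(x,y)$-constructor} is one of
\[
\Vr\;z\ \ (z\neq y),\qquad \Ap,\qquad \Lm\;z\ \ (z\notin X\cup\{x,y\}),
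\]
of arity $0$, $2$ and $1$ respectively. If $c$ is $\Vr\;x$, let $c'$ be $\Vr\;y$;
otherwise let $c'$ be $c$. Then $c'$ is a $(y,x)$-constructor, and the same recipe
for $(y,x)$ takes $c'$ back to $c$.

\begin{thm}\label{thm-complete}\rm
A constructor algebra $A$ has a solution \emph{if and only if} there are operators
$\nu_y:A\to A$ and $\_[y/x]:A\to A$ such that the following hold for all distinct
$x,y\notin X$, all $(x,y)$-constructors $c$, and all $a,a_1,\dots,a_k$ in the
image of $\nu_y$:
\begin{itemize}
\item[](U1)\ \ $\nu_y(c(a_1,\dots,a_k))=c(a_1,\dots,a_k)$
\item[](U2)\ \ $c(a_1,\dots,a_k)[y/x]=c'(a_1[y/x],\dots,a_k[y/x])[x/y][y/x]$
\item[](U3)\ \ $\nu_x(a[y/x])=a[y/x]$
\item[](U4)\ \ $\Lm\;x\;a=\Lm\;y\,(a[y/x])$.
\end{itemize}
\end{thm}
Substituting $\nu_y\,b$ for $a$ and $\nu_y\,b_i$ for $a_i$ turns these conditions
into finitely many schemes of unconditional equations.

\medskip
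\pf For fixed $x,y$, write $r$ for $\_[y/x]$ and $r'$ for $\_[x/y]$. Both act
componentwise on tuples $\bar a$.

\emph{Sufficiency.} Let $F_y$ be the image of $\nu_y$. By (U3), $r$ maps $F_y$
into $F_x$, and $r'$ maps $F_x$ into $F_y$. Define
\[
a\sim b\quad\text{iff}\quad a\in F_y,\ \ b\in F_x,\ \ r\,a=r\,r'\,b
\ \text{ and }\ r'\,b=r'\,r\,a.
\]
This condition is unchanged when $(x,a)$ and $(y,b)$ are exchanged.

We claim that if $a_i\sim b_i$ for all $i$, then $c(\bar a)\sim c'(\bar b)$. The
two memberships follow from (U1). Applying (U2) for the pair $(y,x)$, once to
$r\,\bar a$ and once to $\bar b$, we get
\[
r'\,c'(r\,\bar a)=r'\,r\,c(r'\,r\,\bar a)=r'\,r\,c(r'\,\bar b)=r'\,c'(\bar b).
\]
So (U2) for $(x,y)$ gives $r\,c(\bar a)=r\,r'\,c'(r\,\bar a)=r\,r'\,c'(\bar b)$.
The remaining equality follows by symmetry, proving the claim. Moreover, if
$a\sim b$, three uses of (U4) give
\[
\Lm\;x\;a=\Lm\;y\,(r\,a)=\Lm\;y\,(r\,r'\,b)=\Lm\;x\,(r'\,b)=\Lm\;y\;b.
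\]
A pre-term $p$ as in Lemma~\ref{lem-alpha} is built from $(x,y)$-constructors, and
$p\{y/x\}$ arises by changing each $c$ to $c'$. By the claim,
$\ev p\sim\ev{p\{y/x\}}$. Hence Lemma~\ref{lem-alpha} applies.

\emph{Necessity.} Let $f$ be a solution. Put $F_y=\{f\,t\mid y\fr t\}$, and let
$\nu_y$ be any retraction of $A$ onto this nonempty set. For distinct
$x,y\notin X$, form the bipartite graph with a copy of $F_y$ on the left, a copy
of $F_x$ on the right, and an edge from $f\,t$ to $f(t[y/x])$ whenever $y\fr t$.
Since $t\mapsto t[y/x]$ is a bijection from the terms with $y$ fresh to those with
$x$ fresh, with inverse $[x/y]$, every vertex lies on an edge, and the pair
$(y,x)$ gives the same graph with its sides exchanged.

For each unordered pair $\{x,y\}$, choose one left and one right vertex in every
connected component. Let $r$ send each left vertex to the chosen right vertex of
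its component, and let $r'$ send each right vertex to the chosen left one. Define
the operators arbitrarily elsewhere.

Then (U3) is immediate. Also $c(f\,t_1,\dots,f\,t_k)=f(c(t_1,\dots,t_k))$, and $c$
preserves the freshness of $y$, so (U1) holds. Label each left vertex $a$ by
$\Lm\;x\;a$ and each right vertex $b$ by $\Lm\;y\;b$. Adjacent vertices have equal
labels, because $\Lm\;x\;t=\Lm\;y\,(t[y/x])$ when $y\fr t$. So the labels are
constant on components, which gives (U4).

For (U2), note that $c(t_1,\dots,t_k)[y/x]=c'(t_1[y/x],\dots,t_k[y/x])$ holds for
terms. Hence, if each $(a_i,b_i)$ is an edge, then so is
$(c(\bar a),c'(\bar b))$; this includes the case $k=0$. Now each $a_i\in F_y$ is
joined to $r\,a_i$ by a walk of odd length. By going back and forth along an edge,
we can give these walks the same length. Applying $c$ at the left vertices and
$c'$ at the right vertices produces a walk from $c(\bar a)$ to $c'(r\,\bar a)$.
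Thus $r\,c(\bar a)$ and $r\,r'\,c'(r\,\bar a)$ are the chosen right vertex of the
same component.\qed

\medskip
Whenever any recursor produces a solution in $A$, Theorem~\ref{thm-complete}
produces it too, with the same carrier and constructors. It does not promise that
$f$ commutes with $[y/x]$, and the next example shows why it cannot.

\head{Example.} Let $P\subseteq\Var$ be infinite with infinite complement. On the
subsets of $\Var$, put $\Vr\;x=\{x\}\cap P$, $\Ap\;a\;b=a\cup b$ and
$\Lm\;x\;a=a\setminus\{x\}$. The operators $\nu_x\,a=a[y/x]=a\setminus\{x\}$
satisfy (U1)--(U4), and the solution is $f\,t=P\cap\FV\,t$. Take distinct
$x,x'\notin P\cup X$ and $z\in P\setminus X$. Then $f$ identifies $\Vr\;x$ with
$\Vr\;x'$, but separates them once $x$ is swapped with, or replaced by, $z$. So
$f$ commutes with no swapping, permutation, renaming or substitution operator on
the target. None of the nine recursors of \cite{Pop24}, in the iterative forms
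compared there, can therefore solve these clauses.

\medskip
Since (U1)--(U4) never mention $[y/y]$, one may store $\nu_y$ there, so the
signature of CE rensets is enough. Clauses that also use the immediate subterms,
as in primitive recursion, are covered by taking $\Trm\times A$ as the target.

\section{Which Operators Characterize Terms?}\label{sec-class}

The set of all true equations is trivially an axiomatization of terms, in any
signature. The real question is whether finitely many schemes suffice. I state
the answer (\S\ref{ss-statement}), and then prove its positive (\S\ref{ss-pos})
and negative (\S\ref{ss-neg}) parts. In this section $X=\emptyset$.

\subsection{Equations, schemes and the classification}\label{ss-statement}

An \emph{operator} $o$ is a symbol carrying finitely many variables, its
\emph{names}. It denotes a map on $\Var$ that sends names to names and fixes all
other variables, and it acts on terms by $t\mapsto t[o]$. An \emph{operator
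family} $\Sigma$ is the set of instances of finitely many templates, such as
$[y/x]$, $[x\sw y]$, or $[y_1/x_1,y_2/x_2]$ with $x_1\neq x_2$. Formally, $\Sigma$
is closed under permuting names, which conjugates the denoted maps, and has
finitely many orbits. A \emph{word} $w=o_1\cdots o_k$ acts by
$t[w]=t[o_1]\cdots[o_k]$ and denotes $o_k\circ\dots\circ o_1$. I use the same
letter for a word and its map.

The \emph{defect} of a word is the number of variables outside its image. It
equals $|V|-|w(V)|$ for any finite $V$ containing all the names in $w$. So the
defect is zero iff $w$ is injective, iff $w$ is a permutation. The defect of a
word is at least that of each of its letters.

\emph{Expressions} are given by
$e::=a\mid\Vr\;x\mid\Ap\;e_1\;e_2\mid\Lm\;x\;e\mid e[o]$, where $a$ is a
metavariable and $o\in\Sigma$. They are \emph{ground} if they have no
metavariables. An equation is \emph{valid} if it holds in $\Trm$ for all values of
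its metavariables. A \emph{scheme} is an equation with placeholders for variables,
and a side condition that is a Boolean combination of equalities between them.

A \emph{step} by a set $E$ of equations replaces an instance of one side of an
equation by the corresponding instance of the other side, anywhere in an
expression. By Birkhoff's completeness theorem, the consequences of $E$ are the
equations \emph{derivable} by such steps. As $\Trm$ is generated by its
constructors, it is the initial model of $E$ iff $E$ is valid and derives all
valid ground equations.

\begin{thm}\label{thm-class}\rm
Let $\Sigma$ be an operator family.
\begin{itemize}
\item[(1)] $\Trm$ is the initial model of finitely many schemes iff some operator
in $\Sigma$ is not injective.
\item[(2)] Finitely many valid schemes derive all valid equations iff $\Sigma$
contains an odd permutation and an operator of defect one.
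\end{itemize}
When the condition in (1) or (2) fails, no set of equations with a bounded number
of occurrences of $\Ap$ has the respective property.
\end{thm}

The \emph{skeleton} of an expression is the tree left after erasing all operators
and all variables from $\Var$. It retains the constructor symbols and the
metavariables.

\begin{lem}\label{lem-skel}\rm
The two sides of a valid equation have the same skeleton. If $a[w]=a[w']$ is
valid, then $w$ and $w'$ denote the same map.
\end{lem}
\pf Terms have well-defined skeletons, and operators preserve them. Suppose the
skeletons of the two sides differ, and take a topmost position where they do. We
can give the metavariables values so that different constructor symbols appear at
this position, contradicting validity. For the second claim, let $a$ range over
the terms $\Vr\;v$.\qed

\medskip
All instances of a scheme have the same skeleton. So the next result shows that
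the number of schemes in Theorem~\ref{thm-three} cannot be lowered.

\begin{prop}\label{prop-opt}\rm
Suppose $\Sigma$ contains the renamings and $\Trm$ is initial for $E$. Then, for
each of $\Vr$, $\Ap$ and $\Lm$, some equation in $E$ has a skeleton with that
constructor at the root.
\end{prop}
\pf Take distinct $x,y,z$, and let $p$ be $\Vr\;x$, $\Ap\,(\Vr\;x)\,(\Vr\;x)$ or
$\Lm\;z\,(\Vr\;x)$, according to the constructor. Consider a derivation from
$p[y/x]$ to $p\{y/x\}$. Each expression in it consists of that constructor with
its arguments, followed by a word $\rho$. A step inside an argument leaves $\rho$
unchanged. A step by an equation whose skeleton is a metavariable preserves the
map denoted by $\rho$, by Lemma~\ref{lem-skel}. This map starts as $[y/x]$ and
ends as the identity. So some step uses an equation of the remaining kind, which
has the constructor at the root of its skeleton.\qed

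\subsection{Constructing the axiomatizations}\label{ss-pos}

Let $E_N$ be the set of valid equations with at most $N$ constructors, operators
and metavariable occurrences on each side. Up to permuting variables and
metavariables it is finite, so it is given by finitely many schemes. It therefore
suffices to use valid equations of bounded size.

\begin{prop}\label{prop-init}\rm
If $\Sigma$ has a non-injective operator, then $\Trm$ is initial for some $E_N$.
\end{prop}
\pf We use the \emph{commutation equations}, which push an operator $o$ through
$\Vr$, through $\Ap$, and through $\Lm\;z$ when $z$ is not a name of $o$.

Let $x,y,p$ be as in Lemma~\ref{lem-alpha}. Permuting the names of a non-injective
operator, we obtain an operator $o$ with $o(x)=y$ whose other names do not occur
in $p$. Let $U$ be the set of names of $o$ other than $x$. For each $u\in U$,
choose an operator whose image omits $u$ and whose other names are new. Let $w$ be
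the word formed by these operators. They have disjoint sets of names, so the image
of $w$ avoids $U$. Hence
\[
\Lm\;x\,(a[w])=\Lm\;y\,(a[w][o])
\]
is valid, and its size is bounded in terms of $\Sigma$. The commutation equations
derive $p[w]=p$ and $p[o]=p\{y/x\}$. So $\Lm\;x\;p=\Lm\;y\;p\{y/x\}$ is derivable.

Now apply Lemma~\ref{lem-alpha} to the algebra of ground expressions modulo $E_N$,
for $N$ large enough. It shows that alpha-equivalent pre-terms are provably equal.
Every ground expression is then provably equal to a pre-term: to remove an
innermost operator, rename the binders below it away from its names and use the
commutation equations.\qed

\medskip
For part (2), let $\Sigma_0$ be the family of renamings and swappings. We need a
presentation of the monoid that they generate. Such a presentation is due to
J\'onsson \cite{Jonsson62}; I include a proof of the form used here.

\begin{lem}\label{lem-monoid}\rm
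Let $\approx$ be the congruence on $\Sigma_0$-words generated by the true
relations between words of length at most two. Then words that denote the same map
are related by $\approx$.
\end{lem}
\pf Letters with two equal names can be deleted. For words of swappings, the claim
is the standard presentation of the symmetric groups by transpositions. If
$\varepsilon$ is an idempotent map moving finitely many variables, let
$\hat\varepsilon$ be the product of the letters $[\varepsilon x/x]$ for
$x\notin\im\,\varepsilon$. These letters commute, so their order is immaterial.
For $u\neq v$ we have:
\begin{itemize}
\item[(a)] If $v\notin\im\,\varepsilon$, then
$\hat\varepsilon[u/v]\approx\hat\varepsilon$.
\item[(b)] If $u\notin\im\,\varepsilon$, then
$\hat\varepsilon[u/v]\approx\hat\varepsilon[u\sw v]$.
\item[(c)] If $u,v\in\im\,\varepsilon$, or if $\varepsilon u=v$, then
$\delta=[u/v]\circ\varepsilon$ is idempotent and
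$\hat\varepsilon[u/v]\approx\hat\delta$.
\end{itemize}
Here (a) uses $[z/v][u/v]\approx[z/v]$ for $z\neq v$, and (b) uses
$[z/u][u/v]\approx[z/u][u\sw v]$ for $z\neq u$. For (c), move $[u/v]$ to the left
using $[\varepsilon x/x][u/v]\approx[u/v][\delta x/x]$ for $x\notin\{u,v\}$. If
$\varepsilon u=v$, finish with $[v/u][u/v]\approx[u/v]$.

By induction on length, every word is congruent to some $\hat\varepsilon\pi$ with
$\pi$ a word of swappings. Indeed, a further renaming can be moved to the left of
$\pi$ by conjugation, and then one of (a)--(c) applies.

Suppose two such words denote the same map. Their idempotents then have the same
kernel. By (b) and (c), we can change the representative of a kernel class at the
cost of a swapping. So we may assume that the words are $\hat\varepsilon\pi$ and
$\hat\varepsilon\pi'$. Now $\pi$ followed by the reverse of $\pi'$ fixes
$\im\,\varepsilon$ pointwise, so it is congruent to a product of swappings of
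variables outside $\im\,\varepsilon$. By (b) and (a), $\hat\varepsilon$ absorbs
each of these. Hence $\hat\varepsilon\pi\approx\hat\varepsilon\pi'$.\qed

\begin{prop}\label{prop-basis}\rm
Over $\Sigma_0$, every valid equation is derivable from (S1)--(S5), the valid
equations $a[w]=a[w']$ with $w,w'$ of length at most two, and
\begin{gather*}
(\Vr\;x)[y\sw z]=\Vr\,(x[y\sw z]),\qquad
(\Ap\;a\;b)[y\sw z]=\Ap\,(a[y\sw z])\,(b[y\sw z]),\\
(\Lm\;x\;a)[y\sw z]=\Lm\,(x[y\sw z])\,(a[y\sw z]).
\end{gather*}
\end{prop}
\pf Every operator can be pushed through a constructor. The only case not given by
an axiom is $(\Lm\;x\;a)[x/z]$ with $z\neq x$. There, (S4) gives
\begin{align*}
(\Lm\;x\;a)[x/z]&=(\Lm\;x\;a)[z/x][x/z]=(\Lm\;x\;a)[z/x][x\sw z]\\
&=(\Lm\;x\;a)[x\sw z]=\Lm\;z\,(a[x\sw z]).
\end{align*}
So every expression is provably equal to one that either has the form $a[w]$ or
has a constructor at its root.

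Take a valid equation with both sides in this form, and use induction on the size
of their common skeleton. If the skeleton is a metavariable,
Lemmas~\ref{lem-skel} and~\ref{lem-monoid} apply. If its root is $\Vr$, the two
sides are identical. If its root is $\Ap$, the equations between corresponding
arguments are valid, hence derivable. The same is true of
$\Lm\;x\;e=\Lm\;x\;e'$.

There remains $\Lm\;x\;e=\Lm\;y\;e'$ with $x\neq y$. For all values of the
metavariables, $y$ is fresh for $e$ and $e'=e[y/x]$. So $e=e[x/y]$ and
$e[x/y][y/x]=e'$ are valid. They have smaller skeletons, so they are derivable.
With (S5) we obtain
\[
\Lm\;x\;e=\Lm\;x\,(e[x/y])=\Lm\;y\,(e[x/y][y/x])=\Lm\;y\;e'.\tag*{\qed}
\]

\begin{prop}\label{prop-transfer}\rm
If $\Sigma$ contains an odd permutation and an operator of defect one, then some
$E_N$ derives all valid equations.
\end{prop}
\pf The conjugates of an odd permutation generate all permutations that move
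finitely many variables. A map of defect one is a renaming followed by such a
permutation. So every operator of $\Sigma_0$ is denoted by a $\Sigma$-word.
Conversely, every operator of $\Sigma$ is denoted by a $\Sigma_0$-word. Since both
families have finitely many orbits, we can fix translations $S$ from $\Sigma$ to
$\Sigma_0$ and $T$ from $\Sigma_0$ to $\Sigma$ by words of bounded length.

For large $N$, the set $E_N$ contains the $T$-translations of the axioms in
Prop.~\ref{prop-basis}, as well as $a[o]=a[TSo]$ for all $o\in\Sigma$. If $e=e'$
is valid, then Prop.~\ref{prop-basis} derives $Se=Se'$. Translating this
derivation, $E_N$ derives $e=TSe=TSe'=e'$.\qed

\subsection{The obstructions}\label{ss-neg}

The idea is that an equation of bounded size cannot inspect the whole body of a
large abstraction, and so has little freedom to change its binder. Throughout this
subsection, $E$ is a set of valid equations with fewer than $n$ occurrences of
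$\Ap$ on each side.

Write $e\cdot z$ for $\Ap\;e\,(\Vr\;z)$, associating to the left, and $e\cdot z^n$
for $n$ such applications. For a term $d$, let $d^{(k)}$ be the subterm reached
from the root by going left through $k$ applications.

Any derivation can be \emph{grounded}, as follows. Let $V$ be the finite set of
all variables that appear in it, including the names of operators. Replace every
metavariable by the pre-term $\Vr\;v_1\cdot v_2\cdots v_j$, where
$V=\{v_1,\dots,v_j\}$. The result is again a derivation. In it, every operator
maps $V$ into $V$ and fixes the other variables, and the value of every
subexpression has its free variables in $V$.

\begin{lem}\label{lem-step}\rm
Consider a ground expression that consists of $\Lm\;u\;D$ surrounded only by
abstractions and operators, where the skeleton of $D$ starts with $n$ left-nested
applications. A step by an equation $l=r$ of $E$, read in either direction, gives
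an expression of the same form around some $\Lm\;u'\,D'$. Let $d,d'$ be the values
of $D,D'$. Then one of the following holds.
\begin{itemize}
\item[(A)] $u=u'$ and $d=d'$. If only operators surround $\Lm\;u\;D$, then the map
that they denote is also unchanged.
\item[(B)] The nodes $\Lm\;u$ and $\Lm\;u'$ belong to $l$ and $r$ themselves.
Going down from these nodes, and left through some number $k<n$ of applications,
one reaches the same metavariable $b$ in $l$ and in $r$. Let $\alpha,\alpha'$ be
the words applied to $b$ along these two paths, and let $s$ be the value of the
instance of $b$. Then $d^{(k)}=s[\alpha]$ and $d'^{(k)}=s[\alpha']$.
\end{itemize}
\end{lem}
\pf Steps preserve skeletons and values. A step within $D$ gives (A). Otherwise
the instance of $l$ contains the node $\Lm\;u$. If this node lies in the instance
of a metavariable, then that metavariable has the same position in the skeleton of
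$r$, so $\Lm\;u\;D$ is carried over unchanged. If moreover only operators surround
it, then the equation has the form $b[w]=b[w']$, and Lemma~\ref{lem-skel}
completes (A).

In the remaining case the node belongs to $l$. Since $l$ has fewer than $n$
applications, the leftward path from it reaches a metavariable after $k<n$ of
them. Lemma~\ref{lem-skel} gives the same path in $r$. As operators commute with
$\Ap$ on terms, (B) follows.\qed

\begin{prop}\label{prop-nodefect}\rm
Let $x\neq y$.
\begin{itemize}
\item[(a)] If all operators are permutations, then $E$ does not derive the valid
ground equation $\Lm\;x\,(\Vr\;x\cdot x^n)=\Lm\;y\,(\Vr\;y\cdot y^n)$.
\item[(b)] If no operator has defect one, and the word $w$ denotes the
transposition of $x$ and $y$, then $E$ does not derive the valid equation
$\Lm\;x\;B=\Lm\;y\,(B[w])$, where $B=(\Lm\;y\;a)\cdot x^n$.
\end{itemize}
\end{prop}
\pf The equation in (b) is valid because $y$ is fresh for every value of $B$. In
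both cases no operator has defect one, so every word of defect at most one is a
permutation.

Suppose there is a derivation, and ground it. Each expression in it has the form
$(\Lm\;u\;D)[\rho]$. We show that every step preserves the property
\[
\rho\text{ is a permutation and }\rho(u)=x.
\]
This is a contradiction, since the property holds at the start and fails at the
end. Only case (B) of Lemma~\ref{lem-step} needs attention.

First, $\alpha$ is a permutation. In (a) this is automatic. In (b), let $h$ be the
value of the grounded $B$. The property gives $\Lm\;x\,(d[\rho])=\Lm\;x\;h$, so
$s[\alpha][\rho]=h^{(k)}$. The free variables of $h^{(k)}$ are $V\setminus\{y\}$,
and $\FV\,s\subseteq V$. Thus $|\alpha(V)|\geq|V|-1$, so $\alpha$ has defect at
most one and is a permutation.

Next, write $l=(\Lm\;u\;L)[\beta]$ and $r=(\Lm\;u'\,R)[\beta']$. The outer words
before and after the step are $\rho=\gamma\circ\beta$ and
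$\rho'=\gamma\circ\beta'$ for a common word $\gamma$. Both $\gamma$ and $\beta$
are permutations, because $\rho$ is.

Evaluate the valid equation $l=r$ with $b$ set to $\Vr\;v$, and look at the leaf
at the end of the path in (B). On the left, this leaf is bound by the outer
abstraction if $\alpha(v)=u$, and is the free variable $\beta(\alpha(v))$
otherwise. The right side is described in the same way by $\alpha',u',\beta'$.
Putting $v_0=\alpha^{-1}(u)$, we conclude that $\alpha'(v_0)=u'$, and that
$\beta'\circ\alpha'$ agrees with the permutation $\beta\circ\alpha$ except possibly
at $v_0$. So $\beta'\circ\alpha'$ has defect at most one. It is therefore a
permutation, and must agree with $\beta\circ\alpha$ at $v_0$ too. Hence $\beta'$
is a permutation and $\beta'(u')=\beta(u)$. It follows that $\rho'$ is a
permutation and $\rho'(u')=x$.\qed

\begin{prop}\label{prop-noodd}\rm
If $\Sigma$ contains an operator that is not the identity, but no odd permutation,
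then some valid equation is not derivable from $E$.
\end{prop}
\pf Take distinct $x,y,u$. By permuting names, find operators with $o_1(x)=u$,
$o_2(y)=x$ and $o_3(u)=y$, such that the names of each, apart from the two just
shown, lie outside $\{x,y,u\}$. Let $u_1,\dots,u_m$ list $u$ and all these further
names. Outside $\{u_1,\dots,u_m\}$, the word $w=o_1o_2o_3$ agrees with the
transposition of $x$ and $y$. Put $G=\Lm\;u_1\cdots\Lm\;u_m\;a$ and
\[
B=G\cdot u_1\cdots u_m\cdot u^n,\qquad B'=G[w]\cdot u_1\cdots u_m\cdot u^n.
\]
The value of $B'$ is always that of $B$ with $x$ and $y$ swapped. So
\begin{equation}\label{eq-exchange}
\Lm\;x\,(\Lm\;y\;B)=\Lm\;y\,(\Lm\;x\;B')
\end{equation}
is valid. Suppose it has a derivation, and ground it. Let $h$ be the value of the
grounded $B$. Then $\FV\,h^{(k)}=V$ for all $k\leq n$.

Each expression in the derivation has the form
$(\Lm\;v\,((\Lm\;v'\,D)[\rho']))[\rho]$ and the value $\Lm\;x\,(\Lm\;y\;h)$. Let
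$d$ be the value of $D$. Rename the two binders to distinct variables
$x',y'\notin V$, push the operators inside, and compare the bodies. After renaming
$x',y'$ back to $x,y$, we find that $d[\tau]=h$ for some map $\tau$. Since
$\FV\,d\subseteq V=\FV\,h$, the map $\tau$ restricts to a permutation of $V$. So
$d=h[\pi]$ for a unique permutation $\pi$ of $V$, which we extend by the identity.

At the start $\pi$ is the identity, and at the end it is a transposition. We
obtain a contradiction by showing that steps preserve its parity. Apply
Lemma~\ref{lem-step} to the inner abstraction. In case (A), $\pi$ is unchanged. In
case (B), with $\pi'$ the new permutation,
\[
s[\alpha]=h^{(k)}[\pi]\qquad\text{and}\qquad s[\alpha']=h^{(k)}[\pi'].
\]
Both terms have $V$ as their set of free variables, and $\FV\,s\subseteq V$. So
$\alpha$ and $\alpha'$ are permutations. All their letters are then permutations,
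and these are even by assumption. Finally,
$h^{(k)}[\alpha^{-1}\circ\pi]=s=h^{(k)}[\alpha'^{-1}\circ\pi']$ implies
$\alpha^{-1}\circ\pi=\alpha'^{-1}\circ\pi'$. So $\pi$ and $\pi'$ have the same
parity.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{thm-class}.} Finitely many schemes have a
bounded number of occurrences of $\Ap$, so this subsection applies to them. Part
(1) follows from Props.~\ref{prop-init} and~\ref{prop-nodefect}(a). The positive
half of (2) is Prop.~\ref{prop-transfer}.

Suppose the condition in (2) fails. If all operators are permutations, use
Prop.~\ref{prop-nodefect}(a). Otherwise some operator is not the identity, and
Prop.~\ref{prop-noodd} applies unless $\Sigma$ has an odd permutation. In that
last case, $\Sigma$ has no operator of defect one, and some word denotes the
transposition of $x$ and $y$. So Prop.~\ref{prop-nodefect}(b) applies.\qed

\head{Example.} For the family of renamings, \eqref{eq-exchange} reads
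\[
\Lm\;x\;\Lm\;y\,\bigl((\Lm\;u\;a)\cdot u^{n+1}\bigr)=
\Lm\;y\;\Lm\;x\,\bigl((\Lm\;u\;a)[u/x][x/y][y/u]\cdot u^{n+1}\bigr).
\]
For $n\geq2$, this identity of terms fails in some CE renset. Adding finitely many
valid schemes to the CE renset axioms cannot make it hold for all $n$.

\medskip
Part (1) with $\Sigma=\emptyset$ also shows that Theorem~\ref{thm-complete} needs
auxiliary operators. If finitely many schemes in the constructors alone were
equivalent to the existence of a solution, then $\Trm$ would be their initial
model.

\section{Conclusion and Related Work}\label{sec-rel}

Three equation schemes are exactly what is needed to characterize terms through
renaming. No finite number suffices with swapping, and the two operators together
axiomatize all identities. For recursion, equations impose no limit at all on
expressiveness. I have treated only the syntax of the $\lambda$-calculus, and the
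proofs have not been mechanized.

\head{Initial model characterizations.} The closest work is Popescu's
\cite{Pop22}, from which the question and the guard in (R3) are taken. Equations
guarded by a substitution in this way go back at least to Pigozzi and Salibra's
lambda abstraction algebras \cite{PS95}. Renaming every binder that a substitution
passes, and recognizing alpha-equivalence through the identity substitution, are
ideas of Stoughton \cite{Stoughton88}. The use of $[x/x]$ in the proof of
Theorem~\ref{thm-three} is an equational counterpart of the latter. The
renaming/fresh variant recursor of \cite{Pop24} already does without the renset
laws, but it uses a freshness predicate and Horn clauses. The characterizations by
swapping \cite{Pitts06,Norrish04,GheriP20} all go beyond unconditional equations,
and Theorem~\ref{thm-class}(1) explains why.

\head{Expressiveness of recursors.} Popescu \cite{Pop24} compares recursors by the
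functions that they can define into a given constructor algebra, and
Theorem~\ref{thm-complete} supplies a maximum for this comparison. The notation
$\nu$ comes from name restriction, which Pitts \cite{Pitts11} used for recursion
with locally scoped names. Here only the image of $\nu_y$ matters. Replacing a
relation by its connected components is Riguet's difunctional closure
\cite{Riguet48}, and the same idea underlies Hopcroft and Karp's test for the
equivalence of automata \cite{HK71}. It is what allows unary operators to do the
work of a binary relation.

\head{Axiomatizations of renaming.} Lemma~\ref{lem-monoid} is a form of
J\'onsson's theorem \cite{Jonsson62}. Pitts \cite{Pitts23} relates finitely
supported rensets to actions of transformation monoids. These results concern the
operators alone, whereas the obstructions of \S\ref{ss-neg} come from their
interaction with the constructors. In spirit, Prop.~\ref{prop-noodd} resembles
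Monk's theorem \cite{Monk69} that representable cylindric algebras have no
axiomatization by finitely many schemes. It contrasts with Salibra's theorem
\cite{Salibra00} that finitely many schemes do axiomatize the identities of terms
modulo $\beta$-conversion.

\end{document}
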